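\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{oq}[theorem]{Open Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\str}{\mathrm{stretch}}

\begin{document}

\title{Polynomial Lower Bounds for the Stretch Factor of Plane Graphs and for Planar Roundtrip Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stretch factor of a geometric graph is the largest ratio between the graph distance and the Euclidean distance of two vertices. In the plane it can be computed in near-linear time for paths, trees, cycles and graphs of bounded treewidth, and it can be approximated in near-linear time for all crossing-free graphs. We show that an exact near-linear algorithm for crossing-free graphs is unlikely to exist. Our main result is a linear-time reduction from detecting a triangle in an \emph{arbitrary} graph with $m$ edges to computing the stretch factor of a plane straight-line graph with $O(m)$ vertices. The problem therefore needs $n^{4/3-o(1)}$ time under the Strong Triangle Conjecture, and combinatorial algorithms need $n^{3/2-o(1)}$ time under the Boolean Matrix Multiplication Conjecture. The hard instances have maximum degree four and integer coordinates of $O(\log n)$ bits. To our knowledge, the only earlier lower bound was $\Omega(n\log n)$.

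The reduction uses the curvature of the Euclidean norm to cancel the Monge structure that planarity forces on distances. In a planar digraph the return trip can do the same job, and we obtain the same lower bounds for the roundtrip diameter of weighted planar digraphs.
\end{abstract}

\section{Introduction}

\paragraph{The Stretch Factor of Plane Graphs.}
A \emph{plane graph} has points of $\mathbb{R}^2$ as its vertices and non-crossing straight segments as its edges. Every edge is weighted by its Euclidean length. The usual measure of the quality of such a network is the worst detour that it imposes on a traveler. This quantity, also called the dilation or spanning ratio, is the central parameter in the theory of geometric spanners~\cite{NSbook}.

\begin{definition}[The Stretch Factor Problem]
Given a connected plane graph $G$, compute
$$
\str(G) := \max_{u\neq v\in V(G)} \frac{d_G(u,v)}{|uv|},
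$$
where $d_G$ is the shortest-path distance and $|uv|$ is the Euclidean distance.
\end{definition}

An all-pairs shortest paths computation solves the problem in $O(n^2)$ time~\cite{Fred}. Narasimhan and Smid~\cite{NS} reduced $(1+\eps)$-approximation, for fixed $\eps$, to $O(n)$ approximate distance queries. With Thorup's oracle~\cite{Thorup}, this takes near-linear time on every plane graph.

Exact near-linear algorithms were then found for a growing list of special cases. Agarwal, Klein, Knauer, Langerman, Morin, Sharir and Soss~\cite{AKK} handled paths, trees and cycles, leaving general plane graphs open. Cabello and Knauer~\cite{CK} handled graphs of bounded treewidth. For general plane graphs, Wulff-Nilsen~\cite{WN} improved the quadratic bound by almost a logarithmic factor, and solved a continuous variant in $\tilde O(n^{3/2})$ time. Since then, Voronoi diagrams and related tools have led to much faster algorithms for the diameter of planar graphs~\cite{Cabello,GKMSW,ZP}. One may hope that they will eventually match the special cases above.

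\begin{oq}
Is there an exact near-linear time algorithm for the stretch factor of all plane graphs?
\end{oq}

There has been little evidence against such an algorithm. The only lower bound we know of is $\Omega(n\log n)$, for algebraic computation trees~\cite{NS}. The closest polynomial hardness result is a reduction from Hopcroft's problem in~\cite{AKK}, but it concerns curves in three dimensions, and the corresponding problem in the plane takes near-linear time.

We answer the question in the negative, unless triangles can be detected in near-linear time. In \emph{Triangle Detection} the input is an arbitrary graph with $m$ edges. In \emph{Exact Triangle} the input is a complete tripartite graph with $N$ vertices per part and polynomially bounded integer edge weights, and we ask for a triangle of weight zero.

\begin{theorem}\label{thm:stretch}
Let $\alpha\ge 1$. Suppose that in $O(n^{\alpha})$ time one can decide whether $\str(G)>t$, given an integer $t$ and an $n$-vertex plane graph $G$ of maximum degree $4$ with integer coordinates, where all numbers have $O(\log n)$ bits. Then Triangle Detection has a randomized $O(m^{\alpha})$-time algorithm, and Exact Triangle has an $O(N^{2\alpha})$-time algorithm.
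\end{theorem}

Alon, Yuster and Zwick~\cite{AYZ} detect a triangle in $m^{2\omega/(\omega+1)+o(1)}$ time, where $\omega\geq 2$ is the matrix multiplication exponent. The Strong Triangle Conjecture of Abboud and Vassilevska Williams~\cite{AV} implies that this exponent is optimal, and in particular that $m^{4/3-o(1)}$ time is needed. The Boolean Matrix Multiplication (BMM) Conjecture says that there is no truly subcubic ``combinatorial'' algorithm for BMM, a term that is informal but excludes fast matrix multiplication. By~\cite{WW}, it implies that combinatorial Triangle Detection needs $m^{3/2-o(1)}$ time.

\begin{corollary}\label{cor:stretch}
The Stretch Factor problem requires $n^{4/3-o(1)}$ time under the Strong Triangle Conjecture. For combinatorial algorithms, it requires $n^{3/2-o(1)}$ time under the BMM Conjecture.
\end{corollary}

The difficulty of comparing sums of square roots plays no role here. Our yes-instances and no-instances are separated by a factor $1+1/\mathrm{poly}(n)$. Hence, under the Strong Triangle Conjecture, there is also no $(1+\eps)$-approximation that runs in time $n\cdot\mathrm{poly}(\log n,\log(1/\eps))$.

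We do not prove a matching upper bound. Also, the threshold $t$ in our instances grows polynomially with $n$, so the theorem does not cover the case of constant $t$.

\paragraph{Roundtrip Diameter in Planar Digraphs.}
The roundtrip distance between two vertices of a digraph is $d(u,v)+d(v,u)$, and the \emph{roundtrip diameter} is its maximum over all pairs. Abboud, Vassilevska Williams and Wang~\cite{AVW} studied this parameter in general sparse graphs and in graphs of small treewidth. We are not aware of a previous polynomially superlinear lower bound for planar inputs.

\begin{theorem}\label{thm:roundtrip}
Let $\alpha\ge 1$. Suppose that the roundtrip diameter of a strongly connected planar digraph on $n$ vertices, with polynomially bounded positive integer weights, can be computed in $O(n^{\alpha})$ time. Then Triangle Detection has a randomized $O(m^{\alpha})$-time algorithm, and Exact Triangle has an $O(N^{2\alpha})$-time algorithm.
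\end{theorem}

\paragraph{Overview of the Constructions.}
We first rewrite both triangle problems as the search for a solution of $x+y=w(i,k)$, where $w$ is a matrix, $x$ belongs to a set $X_i$, and $y$ belongs to a set $Y_k$. We create a vertex $a$ for every pair $(i,x)$ and a vertex $b$ for every pair $(k,y)$, and connect them using two known devices.

The first is a grid that stores a matrix in its boundary distances. Such grids were used by Gavoille, Peleg, P\'erennes and Raz~\cite{GPPR} and by Abboud and Dahlgaard~\cite{AD}; Chang and Ophelders~\cite{CO} treat general Monge matrices. The second is the diamond gadget of Abboud, Cohen-Addad and Klein~\cite{ACK}: if two routes carry opposite offsets, then the shorter route is longest exactly when the offset is zero. Placing a grid on each of the two routes gives
\begin{equation}\label{eq:overview}
d(a,b)=\text{constant}+U(i-k)^2-|x+y-w(i,k)|,
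\end{equation}
where $U$ bounds the input numbers. The last term is the one that we want to read. The middle term is the price of storing $w$ in a planar grid, and it hides the last term from anyone who only maximizes $d(a,b)$.

The new step is to cancel the middle term geometrically. We put the vertices $a$ and $b$ near two distant vertical lines, at heights roughly proportional to $i$ and $k$. By Pythagoras, $|ab|$ is then very nearly a constant plus a multiple of $(i-k)^2$. For the right $t$, only the last term of~\eqref{eq:overview} varies in $d(a,b)-t|ab|$. It remains to realize the weights by non-crossing segments with only a constant-factor increase in size, and to make sure that no other pair of vertices has a larger detour.

\section{Preliminaries for the Reductions}

We work on a word RAM with words of logarithmic length.

\subsection{From triangles to sums}

Both constructions start from the following problem.

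\begin{definition}[The Sum Table Problem]
Given nonempty sets $X_1,\dots,X_N,Y_1,\dots,Y_N\subseteq\{0,\dots,U\}$ and a matrix $w\in\{0,\dots,U\}^{N\times N}$, where $U\geq 1$, decide whether there are $i,k\in[N]$, $x\in X_i$ and $y\in Y_k$ with $x+y=w(i,k)$. The \emph{size} of the instance is $s=N^2+\sum_i|X_i|+\sum_k|Y_k|$.
\end{definition}

Requiring nonempty sets costs nothing: we can increase $U$ by one and add the new value of $U$ to every set, which creates no solution. We always have $U=s^{O(1)}$, so all sets can be radix sorted in $O(s)$ total time.

The next lemma uses standard tools: orienting edges by degree~\cite{CN}, hashing, and packing vertex names into the digits of a number.

\begin{lemma}\label{lem:sumtable}
\begin{enumerate}
\item Exact Triangle reduces in $O(N^2)$ time to one Sum Table instance of size $O(N^2)$.
\item Triangle Detection reduces in randomized $O(m)$ time to one Sum Table instance of size $O(m)$. A triangle-free graph always gives a no-instance. A graph with a triangle gives a yes-instance with probability at least $2/3$.
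\end{enumerate}
In both cases $U$ is polynomial in the size.
\end{lemma}

\begin{proof}
For the first part, let the weights be $e_1(i,j),e_2(j,k),e_3(i,k)\in[-W,W]$, and let $Q=4W+1$. Set
$$
X_i=\{jQ+W+e_1(i,j): j\in[N]\},\qquad Y_k=\{(N-j)Q+W+e_2(j,k): j\in[N]\},
$$
and $w(i,k)=NQ+2W-e_3(i,k)$. Compare quotients and remainders modulo $Q$. An equality $x+y=w(i,k)$ holds exactly when $x$ and $y$ come from the same $j$ and the triangle $i,j,k$ has weight zero.

For the second part, discard isolated vertices and name the others $0,\dots,V-1$ in order of nondecreasing degree. Orient every edge towards its larger endpoint. All out-degrees are then at most $D=\lceil\sqrt{2m}\rceil$. Split the edges entering each vertex $v$ into $\lceil \mathrm{indeg}(v)/D\rceil$ \emph{bundles} of at most $D$ edges. Let $N=8D$. Independently and uniformly at random, give every vertex a row in $[N]$ and every bundle a column in $[N]$. The \emph{cell} of an edge is the pair formed by the row of its tail and the column of its bundle. With $Q=2V$, define
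\begin{align*}
X_i&=\{uQ^2+z : u\to z \text{ is an edge and $u$ has row } i\},\\
Y_k&=\{vQ+V-z : v\to z \text{ is an edge and some bundle entering $v$ has column } k\}.
\end{align*}
If the cell $(i,k)$ contains an edge, pick one such edge $u\to v$ and let $w(i,k)=uQ^2+vQ+V$. Otherwise let $w(i,k)=0$. We have $\sum_i|X_i|\le m$ and
$$
\sum_k|Y_k|\le\sum_v\Bigl(1+\frac{\mathrm{indeg}(v)}{D}\Bigr)\mathrm{outdeg}(v)\le 2m .
$$

Every sum $x+y$ has the form $uQ^2+vQ+(V+z-z')$, where $u\to z$ and $v\to z'$ are edges and $0<V+z-z'<Q$. It equals $w(i,k)$ exactly when $u\to v$ is the edge picked in that cell and $z=z'$. So every solution gives a triangle.

Conversely, a triangle $u<v<z$ gives a solution whenever $u\to v$ is alone in its cell. At most $2D$ other edges share its tail or its bundle, and none shares both. Each of these lands in the same cell with probability $1/N$. Any other edge does so with probability $1/N^2$. The failure probability is thus at most $2D/N+m/N^2<1/3$.
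\end{proof}

\subsection{Crossbars}

An $N\times N$ matrix $F$ is \emph{Monge} if
$$
F(i,k)+F(i+1,k+1)-F(i,k+1)-F(i+1,k)\le 0 \qquad\text{for all } 1\le i,k<N.
$$
The left-hand side equals $-2U$ for the matrix $U(i-k)^2$. It vanishes for any linear function of $i$ and $k$, and has absolute value at most $2U$ for the matrix $w$. Therefore $U(i-k)^2\pm w(i,k)$ is Monge, and remains so after adding a linear function.

Put $F(i,0)=0$ and $\delta(i,k)=F(i,k)-F(i,k-1)$. The \emph{crossbar} of $F$ has vertices $g_{i,k}$ for $1\le i\le N$ and $0\le k\le N$, and two kinds of edges:
\begin{itemize}
\item a \emph{link} between $g_{i,k-1}$ and $g_{i,k}$, for $k\ge1$, which carries the \emph{correction} $\delta(i,k)$;
\item a \emph{column edge} between $g_{i,k}$ and $g_{i-1,k}$, for $i\ge2$ and $k\ge1$.
\end{itemize}
A path from $g_{i,0}$ to $g_{1,k}$ has at least $k$ links and at least $i-1$ column edges. We call it \emph{monotone} if both bounds are tight.

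\begin{lemma}\label{lem:crossbar}
If $F$ is Monge, the minimum total correction of a monotone path from $g_{i,0}$ to $g_{1,k}$ is $F(i,k)$.
\end{lemma}

\begin{proof}
A monotone path takes its first link in row $i$, and for $\ell\ge2$ it takes its $\ell$-th link in some row $i_\ell\le i$. The Monge inequality gives $\delta(i_\ell,\ell)\ge\delta(i,\ell)$. So the total is at least $\sum_{\ell\le k}\delta(i,\ell)=F(i,k)$. Following row $i$ and then column $k$ attains this value.
\end{proof}

\section{Lower Bound for the Stretch Factor}\label{sec:stretch}

In this section we prove Theorem~\ref{thm:stretch}. Fix a Sum Table instance, and note that its size satisfies $s\ge3$.

\paragraph{The Reduction.}
We use the parameters
$$
K=100NU^2,\qquad \beta=20sK^2,\qquad \rho=\beta^3,\qquad \eta=\beta^{-6},
$$
$$
t=\frac{2U\rho}{K^2}=40Us\beta^2,\qquad T=t\rho+\frac12,\qquad H=\frac{T-\rho}{2}.
$$
Observe that $t$ is an integer, $t\le\rho$, and $H\ge100\rho$.

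From afar, the graph $G$ looks like the boundary of the tall rectangle $[0,\rho]\times[-H,H]$. It has four parts: a \emph{chain} in the middle of each vertical side, and a \emph{bridge} along each horizontal side. Long vertical edges, called \emph{risers}, join the chains to the bridges. The tiny number $\eta$ serves only to keep parallel edges apart. The \emph{height} of a vertex is its second coordinate.

\begin{itemize}
\item \emph{The left chain.} List the pairs $(i,x)$ with $x\in X_i$ in lexicographic order. The $p$-th pair is represented by the \emph{terminal}
$$a_p=(p\eta,\;Ki+x).$$
Any two consecutive terminals $a_p,a_{p+1}$ are both joined to a new vertex, called a \emph{spike}, at $((p+\frac12)\eta,\,-\beta-p)$.

\item \emph{The right chain.} List the pairs $(k,y)$ with $y\in Y_k$ in lexicographic order. The $q$-th pair is represented by the terminal
$$b_q=(\rho-q\eta,\;Kk+y).$$
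Any two consecutive terminals $b_q,b_{q+1}$ are both joined to a spike at $(\rho-(q+\frac12)\eta,\,-3\beta-q)$.
\end{itemize}
Within a chain, all heights are distinct integers, because $K>U$. Terminals have heights in $[0,\beta]$, left spikes in $[-2\beta,-\beta]$, and right spikes in $[-4\beta,-3\beta]$. Every chain edge has length between $\beta$ and $6\beta$.

The bridges store the two Monge matrices
$$
F^{\pm}(i,k)=U(i-k)^2\pm\bigl(K(i+k)+w(i,k)\bigr).
$$
Their entries have absolute value at most $3KN$. So for either matrix
\begin{equation}\label{eq:delta}
\sum_{i,k}|\delta(i,k)|\le 6KN^3\le\beta .
\end{equation}
The \emph{upper bridge} is built from $F^+$ as follows. Let $r_i=H-(N+3i)\beta$.

\begin{itemize}
\item \emph{Crossbar vertices.} For $k\ge1$, place $g_{i,k}$ at $(3k\beta,r_i)$. Place $g_{i,0}$ at $(p\eta,r_i)$, where $a_p$ is the first terminal that comes from $X_i$.

\item \emph{Crossbar edges.} Column edges are vertical segments. The link from $g_{i,k-1}$ to $g_{i,k}$ is drawn as a path of five segments with a rectangular bump. Its four bends are
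$$
((3k-2)\beta,\,r_i),\quad ((3k-2)\beta,\,r_i+h),\quad ((3k-1)\beta,\,r_i+h),\quad ((3k-1)\beta,\,r_i),
$$
where $h=\beta+\delta(i,k)/2$. By~\eqref{eq:delta}, $\beta/2\le h\le3\beta/2$.

\item \emph{Exits.} For each $k$, let $o_k=(3k\beta,H-k\beta)$ and $v_k=(\rho-q\eta,H-k\beta)$, where $b_q$ is the first terminal that comes from $Y_k$. Add the vertical edge $g_{1,k}o_k$ and the horizontal edge $o_kv_k$. We call the latter a \emph{span}.

\item \emph{Collectors.} For each $a_p$, add a vertex $c_p=(p\eta,H-(4N+p)\beta)$. If $a_p$ is the first terminal from $X_i$, join $c_p$ to $g_{i,0}$; otherwise join it to $c_{p-1}$. For each $b_q$, add a vertex $c'_q=(\rho-q\eta,H-(4N+q)\beta)$. If $b_q$ is the first terminal from $Y_k$, join $c'_q$ to $v_k$; otherwise join it to $c'_{q-1}$.
\end{itemize}
The \emph{lower bridge} is built in the same way from $F^-$ and then reflected in the horizontal axis. Finally, the risers join each $a_p$ to the two copies of $c_p$, and each $b_q$ to the two copies of $c'_q$. Every riser has length between $H-\rho$ and $H$.

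\begin{lemma}\label{lem:plane}
$G$ is a connected plane graph with maximum degree at most $4$ and at most $20s$ vertices. Each bridge is connected, and any two of its vertices are at Euclidean distance at least $\beta/2$.
\end{lemma}

\begin{proof}
Connectivity and the degree bound are immediate. The chains have at most $2s$ vertices together, and each bridge has at most $s+5N^2+3N\le9s$.

We check that there are no crossings, describing only the upper bridge. The slanted edges are the chain edges and the edges between consecutive collectors. The interior of each lies in the open vertical strip between two consecutive risers. A strip contains two chain edges, which meet only at their spike, and at most one collector edge from each bridge. The upper collector edge lies above the chain and below the height $r_N$. So slanted edges cross nothing.

A bump stays strictly between two consecutive columns, and strictly below the next row and all spans. Three possibilities remain.
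\begin{itemize}
\item The first segment of row $i$ passes the vertical line through $g_{j,0}$ only for $j>i$. The edges on that line end at height $r_j<r_i$.
\item The span $o_kv_k$ passes the vertical line through $o_j$ only for $j>k$. The edges on that line end at height $H-j\beta<H-k\beta$.
\item The same holds for the vertical line through $v_j$.
\end{itemize}

For the last statement, the bridge vertices near the left side have heights that differ by at least $\beta$, and so do those near the right side. Every other bridge vertex has its first coordinate in $\{\beta,2\beta,\dots,3N\beta\}$. Two such vertices on one vertical line are at least $\beta/2$ apart.
\end{proof}

\paragraph{Correctness of the Reduction.}
It is convenient to compute lengths as if $\eta$ were zero, keeping the same abstract graph. We call these lengths \emph{flat}. Setting $\eta=0$ moves every vertex by at most $s\eta$. So it changes each $d_G(u,v)$ by at most $40s^2\eta<0.01$, and each $t|uv|$ by at most $2ts\eta<0.01$.

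We first determine the graph distance and the Euclidean distance between opposite terminals. We then show that no other pair matters.

\begin{lemma}\label{lem:graphdist}
Let $a$ and $b$ be the terminals of $(i,x)$ and $(k,y)$. Their flat graph distance is
$$
T+U(i-k)^2-|x+y-w(i,k)|.
$$
\end{lemma}

\begin{proof}
Call a simple path from a left terminal to a right terminal \emph{direct} if it consists of a riser, a path inside one bridge, and another riser.

Consider a direct path from $a$ to $b$ through the upper bridge. Outside the crossbar, the bridge consists of paths that hang from the vertices $g_{j,0}$ and $g_{1,j}$. So the direct path climbs from $a$ to $g_{i,0}$, traverses the crossbar to $g_{1,k}$, and continues through $o_k$ and $v_k$ down to $b$.

A link has flat length $5\beta$ plus its correction, and a column edge has length $3\beta$. Ignoring corrections, a non-monotone traversal is at least $3\beta$ longer than a monotone one. By~\eqref{eq:delta}, corrections change each length by at most $\beta$. The shortest traversal is therefore monotone, and its total correction is $F^+(i,k)$ by Lemma~\ref{lem:crossbar}.

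Apart from its $k$ links and its span, the resulting path climbs from height $Ki+x$ to height $H-k\beta$ and descends to height $Kk+y$. Its flat length is
\begin{align*}
&(H-k\beta-Ki-x)+\bigl(5k\beta+F^+(i,k)\bigr)+(\rho-3k\beta)+(H-k\beta-Kk-y)\\
&\qquad=T+U(i-k)^2+\bigl(w(i,k)-x-y\bigr).
\end{align*}
For the lower bridge, the heights of $a$ and $b$ enter with the opposite sign. The shortest direct path there has flat length
$$
T+F^-(i,k)+(Ki+x)+(Kk+y)=T+U(i-k)^2-\bigl(w(i,k)-x-y\bigr).
$$
The smaller of these two numbers is the claimed distance, and it is at most $T+\beta$. The same formulas show that every direct path, between any two terminals, has flat length at least $T-2U$.

Now take any simple path from $a$ to $b$. It uses at least two risers. If it uses three or more, its length is at least $3(H-\rho)>T+\beta$. If it uses exactly two and is not direct, then it contains a direct path and at least two chain edges. Its flat length is then at least $T-2U+2\beta>T+\beta$.
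\end{proof}

\begin{lemma}\label{lem:euclid}
Let $a$ and $b$ be the terminals of $(i,x)$ and $(k,y)$. Then $t|ab|$ differs from $t\rho+U(i-k)^2$ by at most $0.05$.
\end{lemma}

\begin{proof}
The heights differ by $\Delta=K(i-k)+(x-y)$, and $|\Delta|\le\beta$. The flat Euclidean distance satisfies
$$
\rho+\frac{\Delta^2}{2\rho}-\frac{\Delta^4}{8\rho^3}\;\le\;\sqrt{\rho^2+\Delta^2}\;\le\;\rho+\frac{\Delta^2}{2\rho}.
$$
We have $t\Delta^4/(8\rho^3)\le\beta^{-2}<0.01$. By the choice of $t$,
$$
\frac{t\Delta^2}{2\rho}=U\Bigl(i-k+\frac{x-y}{K}\Bigr)^2,
$$
which differs from $U(i-k)^2$ by at most $2NU^2/K+U^3/K^2\le0.03$. Passing from flat to true lengths adds an error of at most $0.01$.
\end{proof}

\begin{lemma}\label{lem:others}
If $u\ne v$ are not terminals of opposite chains, then $d_G(u,v)<t|uv|$.
\end{lemma}

\begin{proof}
There are four cases.
\begin{itemize}
\item \emph{Both vertices are in the same chain.} Their heights differ, so $|uv|\ge1$. The chain connects them with length at most $2s\cdot6\beta<t$.

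\item \emph{Both vertices are in the same bridge.} Within the bridge every span leads to a dead end, so a simple path there contains at most two spans. Each of its other edges has length at most $5s\beta$, for a total of at most $100s^2\beta\le\rho$. Hence $d_G(u,v)\le3\rho$. By Lemma~\ref{lem:plane}, the ratio is at most $6\rho/\beta=6\beta^2<t$.

\item \emph{One vertex is in a bridge and the other is outside that bridge.} Then $|uv|\ge H/2$. They are connected using at most two risers, at most one path inside each bridge, and at most one chain edge. So $d_G(u,v)\le2H+7\rho\le3H$, and the ratio is at most $6$.

\item \emph{The vertices are in opposite chains and at least one is a spike.} Each is a terminal or is adjacent to one. Lemma~\ref{lem:graphdist} therefore gives $d_G(u,v)\le T+13\beta+0.01\le t\rho+14\beta$. Their heights differ by at least $\beta$, so
$$
t|uv|\ge t\sqrt{\rho^2+\beta^2}-0.01\ge t\rho+\frac{t\beta^2}{3\rho}-0.01=t\rho+\frac{40Us\beta}{3}-0.01>t\rho+14\beta. \qedhere
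$$
\end{itemize}
\end{proof}

\begin{claim}\label{cl:gap}
If the Sum Table instance has a solution, then $\str(G)\ge t+1/(5\rho)$. Otherwise $\str(G)<t$.
\end{claim}

\begin{proof}
Recall that $T=t\rho+\frac12$. By Lemmas~\ref{lem:graphdist} and~\ref{lem:euclid}, for opposite terminals $a$ and $b$ the quantity $d_G(a,b)-t|ab|$ is within $0.1$ of
$$
\tfrac12-|x+y-w(i,k)|.
$$
If $x+y=w(i,k)$, it is at least $0.4$. Since $|ab|\le2\rho$, the ratio of this pair is then at least $t+1/(5\rho)$. If there is no solution, then by integrality the quantity is negative for all opposite terminals. Lemma~\ref{lem:others} covers the remaining pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stretch}]
All coordinates of $G$ are integer multiples of $\eta/4$. Scaling by $4/\eta$ preserves the stretch factor and gives integer coordinates bounded by a polynomial in $s$ and $U$. The graph has $\Theta(s)$ vertices and is built in $O(s)$ time. The theorem now follows from Lemma~\ref{lem:sumtable}, Lemma~\ref{lem:plane} and Claim~\ref{cl:gap}.
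\end{proof}

\section{Lower Bound for Roundtrip Diameter}

In this section we prove Theorem~\ref{thm:roundtrip}. The outward trip is a directed version of the previous construction. The return trip goes through a third crossbar, which contributes $-U(i-k)^2$. This matrix is not Monge, but it becomes Monge when the order of one index is reversed. We obtain that reversal by letting the return trip cut across the first two crossbars.

\begin{proof}[Proof of Theorem~\ref{thm:roundtrip}]
Fix a Sum Table instance. Let $C^+$, $C^-$ and $C^0$ be the crossbars of the Monge matrices
$$
U(i-k)^2+w(i,k),\qquad U(i-k)^2-w(i,k),\qquad F^0(k,\ell)=-U(k+\ell-N-1)^2,
$$
and write $g^+$, $g^-$ and $g^0$ for their vertices. Let $A$ contain a terminal for each pair $(i,x)$ with $x\in X_i$, and let $B$ contain a terminal for each pair $(k,y)$ with $y\in Y_k$. Order both sets lexicographically. The weights involve two integers $\Lambda$ and $\Gamma$, which we fix below.

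\begin{itemize}
\item \emph{Crossbars.} In all three crossbars, add $g_{i,k-1}\to g_{i,k}$ with weight $\Lambda+\delta(i,k)$ for each link, and $g_{i,k}\to g_{i-1,k}$ with weight $\Lambda$ for each column edge. Also add, with weight $\Lambda$, the reverse of every column edge of $C^+$ and the reverse of every link of $C^-$.

\item \emph{Chains.} Join consecutive terminals of $A$ in both directions with weight $\Lambda$, and do the same in $B$.

\item \emph{Outward edges.} For $a=(i,x)\in A$ and $b=(k,y)\in B$, add
$$
a\to g^{\pm}_{i,0}\ \text{ of weight } \Gamma-i\Lambda\mp x,\qquad g^{\pm}_{1,k}\to b\ \text{ of weight } \Gamma-(k-1)\Lambda\mp y .
$$

\item \emph{Return edges.} For the same terminals, add $b\to g^+_{1,k}$ and $g^-_{i,0}\to a$ of weight $\Gamma$. For $k,\ell\in[N]$, add
$$
g^+_{N,k}\to g^0_{k,0}\ \text{ of weight }\Gamma-k\Lambda,\qquad g^0_{1,\ell}\to g^-_{N+1-\ell,N}\ \text{ of weight }\Gamma-(\ell-1)\Lambda .
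$$
\end{itemize}
This digraph has $\Theta(s)$ vertices and is strongly connected.

To see that it is planar, first leave out $C^0$ and ignore directions and parallel edges. What remains is obtained from the plane graph of Section~\ref{sec:stretch} by contracting edges. The face in the middle of the rectangle is bounded by the last row and the last column of $C^+$ and of $C^-$, together with the edges joining them to the last terminals of $A$ and $B$. Around this face we meet, in cyclic order,
$$
g^+_{N,1},\dots,g^+_{N,N},\;g^-_{1,N},\dots,g^-_{N,N}.
$$
Their neighbors in $C^0$ are, respectively, $g^0_{1,0},\dots,g^0_{N,0},\,g^0_{1,N},\dots,g^0_{1,1}$. These appear in the same cyclic order on the outer face of $C^0$. So $C^0$ can be drawn inside the middle face without crossings.

Every weight has the form $c_1\Gamma+c_2\Lambda+c_3$, where $c_1\in\{0,1\}$ and the integers $c_2,c_3$ do not depend on $\Gamma$ or $\Lambda$. Choose $\Lambda$ larger than twice the sum of $|c_3|$ over all edges. Then choose $\Gamma$ larger than twice the sum of $|c_2|\Lambda+|c_3|$ over all edges. All weights are positive, and both numbers can be taken polynomial in $s$. Moreover, the lengths of simple paths compare lexicographically by the totals of $c_1$, $c_2$ and $c_3$. The edges with $c_1=1$ are exactly those between different parts among $A,B,C^+,C^-,C^0$.

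\begin{claim}
For $a=(i,x)\in A$ and $b=(k,y)\in B$,
$$
d(a,b)+d(b,a)=6\Gamma+(2N-1)\Lambda-|x+y-w(i,k)|.
$$
\end{claim}

\begin{proof}
The possible moves between parts are $A\to C^{\pm}$, $C^{\pm}\to B$, and $B\to C^+\to C^0\to C^-\to A$.

A path from $a$ to $b$ has total $c_1$ at least $2$. Equality means that it visits just $A$, one of $C^+$ and $C^-$, and $B$. If it enters the crossbar at $g_{i',0}$ and leaves at $g_{1,k'}$, it uses at least $i'+k'-1$ edges there. So its total $c_2$ is at least $0$. Equality holds exactly when it uses no chain edge and is monotone in the crossbar, in which case $i'=i$ and $k'=k$. Lemma~\ref{lem:crossbar} now gives
$$
d(a,b)=2\Gamma+U(i-k)^2-|x+y-w(i,k)|.
$$

A path from $b$ to $a$ has total $c_1$ at least $4$. Equality means that it visits $B,C^+,C^0,C^-,A$ in this order. It needs at least $N-1$ edges to cross $C^+$ from the first row to the last, and at least $N$ edges to cross $C^-$ from column $N$ to column $0$. Its passage through $C^0$, including the entering and leaving edges, contributes $0$ to the total $c_2$. So this total is at least $2N-1$. Equality holds exactly when the path uses no chain edge, follows column $k$ of $C^+$, and follows row $i$ of $C^-$. It then crosses $C^0$ from $g^0_{k,0}$ to $g^0_{1,N+1-i}$. By Lemma~\ref{lem:crossbar},
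$$
d(b,a)=4\Gamma+(2N-1)\Lambda+F^0(k,N+1-i)=4\Gamma+(2N-1)\Lambda-U(i-k)^2.
$$
Adding the two distances proves the claim.
\end{proof}

The roundtrip distance between opposite terminals exceeds $\Gamma$. Between terminals on the same side it is less than $\Gamma$, by using the chain. Finally, let $P$ be the total weight of all edges, and attach to every terminal a new leaf by two opposite edges of weight $P$. A pair of vertices that includes at most one leaf has roundtrip distance at most $4P$. For two leaves, it is $4P$ plus the roundtrip distance of their terminals. Hence the roundtrip diameter is
$$
4P+6\Gamma+(2N-1)\Lambda-\min_{i,k,\;x\in X_i,\;y\in Y_k}|x+y-w(i,k)|.
$$
This value decides the Sum Table instance. The digraph is built in $O(s)$ time, so Lemma~\ref{lem:sumtable} completes the proof.
\end{proof}

\end{document}
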